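\documentclass[onecolumn,10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ch}{\widehat{C}}

\begin{document}

\title{\textsc{An elementary proof of the high-frequency central limit theorem on an Abelian compact group}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be an isotropic Gaussian field on a connected compact Abelian group, and let $H_m$ be a Hermite polynomial. Marinucci and Peccati found necessary and sufficient conditions for the Fourier coefficients of $H_m(T)$ to be asymptotically Gaussian. We give a short proof of their theorem, which uses neither the fourth moment theorem nor any stochastic analysis. Each moment is a sum of nonnegative terms indexed by diagrams. A single application of the Cauchy-Schwarz inequality bounds every non-Gaussian term by the square root of the largest atom of a random walk bridge.

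\textbf{AMS classification -- }Primary 60B15; Secondary 60F05, 60G60
\end{abstract}

\section{Introduction}

Consider a centered isotropic Gaussian field $T=\{T(g):g\in G\}$ with unit variance, indexed by a connected compact Abelian group $G$. Given a character $\chi_\pi$ of $G$ and the Hermite polynomial $H_m$ of degree $m\geq 2$, the corresponding Fourier coefficient of the subordinated field $H_m(T)$ is
\begin{equation}
\widetilde{a}_\pi(H_m)\triangleq\int_G H_m(T(g))\,\overline{\chi_\pi(g)}\,dg, \label{coef}
\end{equation}
where $dg$ is the Haar probability measure. This paper is about the \textit{high-frequency central limit theorem} (CLT)
\begin{equation}
\E\left[|\widetilde{a}_\pi(H_m)|^2\right]^{-\frac12}\widetilde{a}_\pi(H_m)\overset{law}{\longrightarrow}N+iN', \label{CLT}
\end{equation}
where $\pi$ moves along a sequence of frequencies and $N,N'\sim\mathcal{N}(0,1/2)$ are independent. The main result of Marinucci and Peccati \cite[Theorem 2]{MP} says that (\ref{CLT}) is equivalent to the convergence of two fourth moments, and also to each of two explicit conditions on the power spectrum of $T$. Their motivation came from nonlinear models for the Cosmic Microwave Background; see \cite{MP2} for the sequel on the sphere. Our purpose is to prove the whole of this equivalence by elementary means.

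\bigskip

The proof in \cite{MP} represents (\ref{coef}) as a multiple Wiener-It\^{o} integral, extends the fourth moment theorems of Nualart and Peccati \cite{NP} and Peccati and Tudor \cite{PT} to complex kernels, and computes the contractions of these kernels. The fourth moment theorem has since received simpler proofs. The shortest we know is the spectral argument of Azmoodeh, Campese and Poly \cite{ACP}, which has multivariate and complex versions \cite{CNPP,Cam}. It rests on the Ornstein-Uhlenbeck generator, its carr\'{e} du champ and hypercontractivity. In the present problem it links (\ref{CLT}) to the fourth moments, and a separate computation is still needed to reach the power spectrum. There are also proofs by moments or cumulants, such as that of Nourdin \cite{Nou} (see also \cite{KNPS,ST}). These control the higher moments by contraction norms, through repeated use of the Cauchy-Schwarz inequality.

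We do not reprove the fourth moment theorem. We use instead two special features of (\ref{coef}): the diagrams in the expansion of its moments have nonnegative weights, and frequency is conserved at their vertices. The second feature allows a diagram to be summed one vertex at a time, either forwards or backwards. Comparing the two summations bounds the diagram directly by the quantity in the final criterion of \cite{MP}. This is Lemma \ref{L:bound}, the only substantial estimate in the paper. It gives the sufficiency of the criterion, and also the moment bound needed for its necessity. Multiple integrals, contractions, generators and hypercontractivity do not appear.

\bigskip

Several ingredients are borrowed. The separation of regular from irregular diagrams is the classical scheme of Breuer and Major \cite{BM}. The four-vertex diagram of Section \ref{S:proof} is the contraction term in the fourth moment computation of \cite{NP}. The interpretation by random walk bridges is from \cite{MP}. Mingo and Speicher \cite{MS} bound sums over graphs by choosing an acyclic orientation, and Cruz, Cirac and Wild \cite{CCW} order the vertices of a tensor network in order to bound cumulants. The use of Cauchy-Schwarz between a forward and a backward sum is the mechanism of Schur's test. What we add is Lemma \ref{L:bound} and the resulting proof.

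\bigskip

Section \ref{S:setting} fixes the notation and Section \ref{S:statement} states the theorem. Section \ref{S:diagrams} contains two lemmas on diagrams, from which the theorem is deduced in Section \ref{S:proof}.

\section{General setting\label{S:setting}}

We work under the hypotheses of \cite{MP}. The group $G$ is compact, connected, Abelian and second countable. Its dual $\hat{G}$ is countable, and we write it additively, so that $\chi_\pi\chi_\sigma=\chi_{\pi+\sigma}$, $\overline{\chi_\pi}=\chi_{-\pi}$ and $\int_G\chi_\pi(g)\,dg=\mathbf{1}_{\pi=0}$. A character with values in $\{-1,1\}$ is constant by connectedness, and therefore
\begin{equation}
\pi\neq-\pi\quad\text{for every }\pi\neq0. \label{conn}
\end{equation}

The field $T$ is real, centered and Gaussian, with $\E[T(g)^2]=1$. It is isotropic, meaning that its law is invariant under translations. It is also measurable and mean-square continuous, as is implicit in the spectral expansion used in \cite{MP}. By Bochner's theorem \cite[Section 1.4]{Rudin},
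\begin{equation}
\E[T(g)T(h)]=\sum_{\sigma\in\hat{G}}C_\sigma\,\chi_\sigma(g)\overline{\chi_\sigma(h)},\qquad C_\sigma=C_{-\sigma}\geq0,\qquad\sum_{\sigma\in\hat{G}}C_\sigma=1. \label{cov}
\end{equation}
The numbers $C_\sigma=\E|\int_GT(g)\overline{\chi_\sigma(g)}\,dg|^2$ form the \textit{power spectrum} of $T$. As in \cite[Assumption I]{MP}, they are taken to be strictly positive.

\bigskip

The convolution powers of the spectrum are
\begin{equation}
\Ch_{\lambda,q}\triangleq\sum_{\sigma_1+\cdots+\sigma_q=\lambda}C_{\sigma_1}\cdots C_{\sigma_q}\quad(q\geq1),\qquad\Ch_{\lambda,0}\triangleq\mathbf{1}_{\lambda=0}. \label{conv}
\end{equation}
They are even in $\lambda$. From now on $m\geq2$ is fixed. For $\pi\in\hat{G}$ and $0\leq q\leq m$ we have $\sum_\lambda\Ch_{\lambda,q}\Ch_{\pi-\lambda,m-q}=\Ch_{\pi,m}$, so that
\begin{equation}
p_{\pi,q}(\lambda)\triangleq\frac{\Ch_{\lambda,q}\,\Ch_{\pi-\lambda,m-q}}{\Ch_{\pi,m}},\qquad\lambda\in\hat{G}, \label{bridge}
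\end{equation}
is a probability on $\hat{G}$. It is the law at time $q$ of the random walk with step distribution $\{C_\sigma\}$, started at $0$ and conditioned to be at $\pi$ at time $m$. The largest atom of this bridge at an intermediate time is
\begin{equation*}
\delta_\pi\triangleq\max_{1\leq q\leq m-1}\ \sup_{\lambda\in\hat{G}}\ p_{\pi,q}(\lambda)\in(0,1].
\end{equation*}

\section{Necessary and sufficient conditions for the CLT (statement)\label{S:statement}}

The Hermite polynomials are normalized by $e^{tx-t^2/2}=\sum_{k\geq0}H_k(x)t^k/k!$. We set
\begin{equation*}
X_\pi\triangleq\big(m!\,\Ch_{\pi,m}\big)^{-\frac12}\,\widetilde{a}_\pi(H_m),
\end{equation*}
and note that $\overline{X_\pi}=X_{-\pi}$.

\begin{theorem}[Marinucci and Peccati]
\label{T:main}For every $\pi\in\hat{G}$,
\begin{equation}
\E\left[|\widetilde{a}_\pi(H_m)|^2\right]=m!\,\Ch_{\pi,m}. \label{var}
\end{equation}
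When $\pi$ moves along any sequence $\{\pi_l:l\geq1\}$ in $\hat{G}$, the following are equivalent:

\begin{enumerate}
\item $X_\pi\overset{law}{\longrightarrow}N+iN'$, with $N,N'\sim\mathcal{N}(0,1/2)$ independent;

\item $\E[\Re(X_\pi)^4]\rightarrow3/4$ and $\E[\Im(X_\pi)^4]\rightarrow3/4$;

\item $\sum_{\lambda\in\hat{G}}p_{\pi,q}(\lambda)^2\rightarrow0$ for every $q=1,...,m-1$;

\item $\delta_\pi\rightarrow0$.
\end{enumerate}
\end{theorem}

\textbf{Remark -- }Once (\ref{bridge}) is substituted, these are exactly the four conditions of \cite[Theorem 2]{MP}, in the same order.

\section{Ancillary results about diagrams\label{S:diagrams}}

Take $n$ vertices $1,...,n$, each carrying $m$ distinguishable legs. A \textit{diagram} is a partition of the $nm$ legs into pairs, called edges, such that no edge joins a vertex to itself. The set of diagrams is written $\Gamma_n$. If $\xi_1,...,\xi_n$ are jointly Gaussian, centered and of unit variance, Wick's formula (see \cite[Theorems 3.12 and 3.19]{Jan}) reads
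\begin{equation}
\E\prod_{v=1}^nH_m(\xi_v)=\sum_{\gamma\in\Gamma_n}\ \prod_{\text{edges }uv\text{ of }\gamma}\E[\xi_u\xi_v]. \label{wick}
\end{equation}
It follows by differentiating $m$ times in each $t_v$, at the origin, the identity
\begin{equation*}
\E\prod_ve^{t_v\xi_v-t_v^2/2}=\exp\sum_{u<v}t_ut_v\,\E[\xi_u\xi_v].
\end{equation*}

\bigskip

Fix $\pi\in\hat{G}$ and signs $\varepsilon_1,...,\varepsilon_n\in\{-1,1\}$. Orient the edges of a diagram $\gamma$ in any way, and give each edge $e$ a label $\sigma_e\in\hat{G}$. Let $\alpha_v$ be the sum of the labels entering $v$, and $\beta_v$ the sum of the labels leaving $v$. We call the labelling $\boldsymbol{\sigma}=(\sigma_e)$ a \textit{flow} if
\begin{equation}
\beta_v-\alpha_v=\varepsilon_v\pi\quad\text{at every vertex }v, \label{flow}
\end{equation}
and we put
\begin{equation*}
w(\boldsymbol{\sigma})\triangleq\prod_eC_{\sigma_e},\qquad W(\gamma)\triangleq\Ch_{\pi,m}^{-n/2}\sum_{\text{flows }\boldsymbol{\sigma}}w(\boldsymbol{\sigma})\ \geq0.
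\end{equation*}
The weight $W(\gamma)$ does not depend on the orientation, because reversing an edge and negating its label preserves both (\ref{flow}) and $w$.

\begin{lemma}
\label{L:moments}With the above notation,
\begin{equation*}
\E\prod_{v=1}^nX_{\varepsilon_v\pi}=(m!)^{-n/2}\sum_{\gamma\in\Gamma_n}W(\gamma).
\end{equation*}
\end{lemma}

\begin{proof}
Apply (\ref{wick}) to $\xi_v=T(g_v)$, multiply by $\prod_v\overline{\chi_{\varepsilon_v\pi}(g_v)}$ and integrate over $G^n$. For an edge $e$ oriented from $u$ to $v$, expand the covariance as $\sum_{\sigma_e}C_{\sigma_e}\chi_{\sigma_e}(g_u)\overline{\chi_{\sigma_e}(g_v)}$. The variable $g_v$ then occurs only in the factor $\chi_{\beta_v-\alpha_v-\varepsilon_v\pi}(g_v)$, whose integral is the indicator of the constraint (\ref{flow}) at $v$. Dividing by $(m!\,\Ch_{\pi,m})^{n/2}$ gives the formula. Fubini's theorem applies because $\sum_\sigma C_\sigma=1$ and, by H\"{o}lder's inequality, $\E\prod_v|H_m(T(g_v))|$ is bounded on $G^n$.
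\end{proof}

\bigskip

A diagram is \textit{irregular} if some vertex has two distinct neighbours, and \textit{regular} otherwise.

\begin{lemma}
\label{L:bound}Every irregular diagram $\gamma$ satisfies $W(\gamma)\leq\sqrt{\delta_\pi}$.
\end{lemma}

\begin{proof}
Choose a vertex $v_0$ with two distinct neighbours, and order the vertices so that $v_0$ lies between these two. Orient every edge from its earlier to its later endpoint, and let $q_v$ be the number of edges entering $v$. Then $1\leq q_{v_0}\leq m-1$. To each labelling we attach the positive numbers
\begin{equation*}
A(\boldsymbol{\sigma})\triangleq\prod_v\Ch_{\alpha_v,q_v},\qquad B(\boldsymbol{\sigma})\triangleq\prod_v\Ch_{\beta_v,m-q_v}.
\end{equation*}
For a flow we have $\varepsilon_v\beta_v=\pi+\varepsilon_v\alpha_v$. Since the convolution powers are even, (\ref{bridge}) gives
\begin{equation}
AB=\Ch_{\pi,m}^{\,n}\prod_vp_{\pi,q_v}(-\varepsilon_v\alpha_v)\leq\Ch_{\pi,m}^{\,n}\,\delta_\pi, \label{AB}
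\end{equation}
where the factor at $v_0$ has been bounded by $\delta_\pi$ and the others by $1$.

Next we claim that
\begin{equation}
\sum_{\text{flows}}\frac{w}{B}\leq1\qquad\text{and}\qquad\sum_{\text{flows}}\frac{w}{A}\leq1. \label{two}
\end{equation}
Each edge leaves exactly one vertex, so the first sum is the sum over all labellings of $\prod_vK_v$, where
\begin{equation*}
K_v\triangleq\frac{\mathbf{1}_{\beta_v=\alpha_v+\varepsilon_v\pi}}{\Ch_{\beta_v,m-q_v}}\prod_{e\text{ leaving }v}C_{\sigma_e}.
\end{equation*}
By (\ref{conv}), the sum of $K_v$ over the labels leaving $v$ is at most $1$, whatever the labels entering $v$. Moreover, the labels leaving $v$ do not occur in $K_u$ when $u$ is earlier than $v$. We may therefore sum out the factors $K_v$ one by one, from the last vertex to the first, and obtain the first inequality. The second is the same statement for the opposite order and the opposite signs, since this exchanges $\alpha_v$ with $\beta_v$ and $A$ with $B$.

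By (\ref{AB}), the Cauchy-Schwarz inequality and (\ref{two}),
\begin{equation*}
W(\gamma)\leq\sqrt{\delta_\pi}\sum_{\text{flows}}\frac{w}{\sqrt{AB}}\leq\sqrt{\delta_\pi}\,\Big(\sum_{\text{flows}}\frac{w}{A}\Big)^{\frac12}\Big(\sum_{\text{flows}}\frac{w}{B}\Big)^{\frac12}\leq\sqrt{\delta_\pi},
\end{equation*}
as required.
\end{proof}

\section{Proof of Theorem \protect\ref{T:main}\label{S:proof}}

We apply Lemma \ref{L:moments} with $a$ positive and $b$ negative signs, where $a+b=n$. In a regular diagram the vertices fall into pairs, each pair being joined by $m$ parallel edges, and every pairing of the vertices arises from $(m!)^{n/2}$ diagrams. The sum over flows factorizes over the pairs. Orienting all edges of a pair from $u$ to $v$, we see that their labels must add up both to $\varepsilon_u\pi$ and to $-\varepsilon_v\pi$. The pair thus contributes $\Ch_{\pi,m}$ if $\varepsilon_u\pi=-\varepsilon_v\pi$, and $0$ otherwise. For $a=b=1$ all diagrams are regular, so $\E|X_\pi|^2=1$. This is (\ref{var}).

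If $\pi_l=0$ for infinitely many $l$, all four conditions fail: $X_0$ is real, and the quantities in Conditions 3 and 4 are strictly positive at $\pi=0$. We may therefore suppose that $\pi\neq0$. By (\ref{conn}), a regular diagram then has weight $1$ if each of its pairs carries opposite signs, and weight $0$ otherwise. There are $a!\,\mathbf{1}_{a=b}$ such pairings of the vertices. Writing $R_{a,b}(\pi)$ for the contribution of the irregular diagrams, we obtain from Lemma \ref{L:bound} that
\begin{equation}
\E\left[X_\pi^a\,\overline{X_\pi}^{\,b}\right]=a!\,\mathbf{1}_{a=b}+R_{a,b}(\pi),\qquad0\leq R_{a,b}(\pi)\leq|\Gamma_{a+b}|\sqrt{\delta_\pi}. \label{main}
\end{equation}

\bigskip

$(4\rightarrow1)$ The variable $Z=N+iN'$ satisfies $\E[Z^a\overline{Z}^{\,b}]=a!\,\mathbf{1}_{a=b}$. If $\delta_\pi\rightarrow0$, then (\ref{main}) shows that, for all real $s$ and $t$, the moments of $s\Re(X_\pi)+t\Im(X_\pi)$ converge to those of the Gaussian variable $sN+tN'$. The method of moments and the Cram\'{e}r-Wold device \cite[Sections 29--30]{Bil} give Condition 1.

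\bigskip

$(1\rightarrow2)$ Since $\delta_\pi\leq1$, (\ref{main}) gives $\E|X_\pi|^6\leq6+|\Gamma_6|$. Hence $\Re(X_\pi)^4$ and $\Im(X_\pi)^4$ are uniformly integrable, and under Condition 1 their means converge to $\E[N^4]=3/4$.

\bigskip

$(2\rightarrow3)$ Fix $1\leq q\leq m-1$ and take the signs $(+,+,-,-)$. Consider a diagram with $q$ edges from $1$ to $3$, $q$ edges from $2$ to $4$, $m-q$ edges from $1$ to $4$, and $m-q$ edges from $2$ to $3$. It is irregular. A labelling is a flow exactly when the labels of these four bundles add up to $\lambda$, $\lambda$, $\pi-\lambda$ and $\pi-\lambda$ respectively, for some $\lambda\in\hat{G}$. The weight of the diagram is therefore $\sum_\lambda p_{\pi,q}(\lambda)^2$. As all weights are nonnegative,
\begin{align*}
\E[\Re(X_\pi)^4]&=\frac1{16}\sum_{a=0}^4\binom4a\E\left[X_\pi^a\,\overline{X_\pi}^{\,4-a}\right]\\
&\geq\frac34+\frac38R_{2,2}(\pi)\geq\frac34+\frac{3}{8\,(m!)^2}\sum_{\lambda\in\hat{G}}p_{\pi,q}(\lambda)^2,
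\end{align*}
and Condition 2 forces the last sum to tend to zero.

\bigskip

$(3\rightarrow4)$ This follows from $\delta_\pi^2\leq\max_{1\leq q\leq m-1}\sum_\lambda p_{\pi,q}(\lambda)^2$. $\ \blacksquare$

\bigskip

\textbf{Remarks -- }(a) Connectedness was used only in (\ref{conn}). The theorem therefore holds on any second countable compact Abelian group, along sequences such that $\pi_l\neq-\pi_l$.

(b) The spectrum may have zeros, provided that $\Ch_{\pi,m}>0$ at the frequencies considered. It suffices to allow only labels $\sigma$ with $C_\sigma>0$; then $A$ and $B$ stay positive and the proof is unchanged.

\end{document}
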